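\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}}

\title{\bf Holographic entanglement entropy and tilted extremal surfaces at all orders in curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghodsi and Moghadassi found that the entropy functionals of several quadratic and cubic gravities have a second type of extremal surface, tilted with respect to the boundary. They asked for a constraint on the dual CFT that removes it. We give a criterion for these surfaces in every polynomial gravity and every dimension, and we answer the question. In quasi-topological gravity of any order, they correspond to critical points of the vacuum polynomial. The least tilted one computes the R\'enyi entropy at index zero, and they are absent exactly when that entropy diverges, as it must in a CFT. In general, however, no constraint on the CFT data can remove them. We construct theories with the CFT data of Einstein gravity and with tilted surfaces of arbitrarily prescribed angles and entropies, for every splitting of the functional. With the Einstein splitting, we also find one such theory in which a tilted surface is a global minimum on the time slice for every bounded smooth region.
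\end{abstract}

\tableofcontents

\section{Introduction}

In Einstein gravity, holographic entanglement entropy is given by the area of a minimal surface \cite{RT,LM}. Higher-curvature terms replace the area by a functional that involves the extrinsic curvature. It was obtained from squashed cones for quadratic theories in \cite{FPS}, and for general Lagrangians in \cite{Dong}. Beyond quadratic order it depends on a choice called the splitting \cite{split}. Explicit cubic functionals are given in \cite{CCV}, and a formula for all curvature orders, valid at first order in the couplings, in \cite{BCV}.

At finite coupling these functionals have extra extrema. Examples in new massive gravity (NMG) and Gauss--Bonnet gravity were found in \cite{EFS}, where a bulk causality condition was used to discard them. An additional boundary condition was proposed in \cite{HV}, and the extremal curves of three-dimensional quadratic gravity were studied in \cite{FJV}. It was observed in \cite{MMSV} that field redefinitions single out the surfaces of zero mean curvature in $f(\text{Ricci})$ theories, although the extremality equation has other solutions.

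Ghodsi and Moghadassi \cite{GM} found, next to the usual hemisphere, the surfaces
\be\label{cap}
\Sigma_q:\qquad r^2=z_0^2+2z_0qz-z^2 ,
\ee
with $q\neq0$, which we call \emph{tilted}. They computed $q$ case by case in NMG, in extended NMG, and in five-dimensional quadratic and cubic quasi-topological gravity. In the cubic theories the tilted surface can have a smaller leading entropy than the hemisphere even when the central charge is positive. They closed by asking for a constraint from the CFT side that would exclude it.

In this paper we show that such constraints exist for the theories of \cite{GM}, in the dimensions considered there, and for quasi-topological gravities of all orders. We also show that no such constraint exists for general theories, starting at cubic order. As in \cite{GM}, we extremize the functional at finite coupling and omit boundary terms at the cut-off. We first recall its definition.

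1. The bulk has dimension $D=n+2$, the CFT has dimension $d=n+1$, and the surface has dimension $n$. The Euclidean action is $-\frac1{16\pi G}\int\sqrt g\,\cL$, where $\cL$ is a polynomial in contractions of the Riemann tensor. The AdS vacuum has sectional curvature $-f$; this is $f_\infty$ of \cite{GM}, with $L=1$. We write $W$ for the Weyl tensor and $Z$ for the traceless Ricci tensor.

2. Let $w,\bar w$ be complex coordinates normal to the surface, and put $\cL_E=-\cL/16\pi G$. The functional of \cite{Dong,BCV} is
\be\label{S}
S=2\pi\int\!\sqrt\gamma\left[\frac{\partial\cL_E}{\partial R_{w\bar ww\bar w}}
+8K_{wij}K_{\bar wkl}\int_0^1\! du\,\frac{\partial^2\cL_E}{\partial R_{wiwj}\partial R_{\bar wk\bar wl}}\bigg|_{R(u)}\right]
\equiv\frac1{4G}\int\!\sqrt\gamma\,\rho .
\ee
The first term is Wald's entropy. In the second, the usual weights $1/(1+q_\alpha)$ have been written as $\int_0^1u^{q_\alpha}du$. This defines a path $R(u)$ of curvature tensors that ends on the bulk curvature at $u=1$.

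3. Along the path,
\be\label{gauss}
R_{ijkl}(u)=\mathcal R_{ijkl}-u\,(K_{aik}K^a_{jl}-K_{ail}K^a_{jk}),
\ee
where $\mathcal R_{ijkl}$ is the intrinsic curvature. Similarly, $R_{w\bar wij}(u)$ is fixed by the normal curvature and the commutator of the extrinsic curvatures. Components with unequal numbers of $w$ and $\bar w$ are multiplied by powers of $u$. The remaining data are $R_{w\bar ww\bar w}(u)$ and the symmetric part of $R_{wi\bar wj}(u)$. A \emph{splitting} is any smooth, local, covariant choice of them. On an Einstein background there is a unique choice for which $R(u)$ satisfies Einstein's equations for all $u$. We call it the \emph{Einstein splitting}. On minimal surfaces it is the splitting of \cite{BCV}.

4. For $\cL=R_{\mu\nu}R^{\mu\nu}$ or $\cL=\tr Z^2$, the second term of $\rho$ is $-\frac12K_aK^a$, where $K_a$ is the trace of $K_{aij}$ \cite{FPS}. This fixes all normalizations below.

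Section 2 reduces the existence of tilted surfaces to a problem in one variable. Section 3 treats curvature square terms and extended NMG, and section 4 treats quasi-topological gravity. Section 5 constructs the theories for which no CFT constraint is possible, and section 6 summarizes. The algebra of curvature invariants is in the appendix.

\section{Tilted surfaces in a general theory}

Write Euclidean AdS in Poincar\'e and in hyperbolic coordinates,
\be
f\,ds^2=\frac{dz^2+dt^2+dr^2+r^2d\Omega_{n-1}^2}{z^2}
=d\xi^2+\sinh^2\!\xi\,d\tau^2+\cosh^2\!\xi\,dH_n^2 .
\ee
The surface $\Sigma_q$ lies at $t=0$ and is the copy of $H_n$ with $\sinh\xi=|q|$. All its principal curvatures equal $\kappa$, and its intrinsic curvature is $-x$, where
\be
\kappa^2=\frac{fq^2}{1+q^2},\qquad x=f-\kappa^2=\frac f{1+q^2}.
\ee
The hemisphere has $x=f$, and the tilted surfaces have $0<x<f$.

Take an orthonormal frame with normal directions $+,-$ and tangent directions $i$. Call a curvature tensor \emph{warped} if it is diagonal on the two-forms of this frame, with sectional curvatures
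\be\label{warp}
A\ \text{ on }(+-),\qquad B\pm\sigma\ \text{ on }(\pm\,i),\qquad C\ \text{ on }(ij).
\ee
On such tensors $\cL$ is a polynomial $\cL(A,B,C,\sigma^2)$. For $n=1$ the variable $C$ is absent.

On $\Sigma_q$ the components of $R(u)$ with unequal numbers of $w$ and $\bar w$ vanish, because they vanish in AdS. The other components are $O(n)$-invariant. So for every splitting $R(u)$ is warped with $\sigma=0$, and (\ref{gauss}) gives $C=-y$ with $y=x+u\kappa^2$.

Since $K_{wij}\propto\gamma_{ij}$, the second term of (\ref{S}) involves the Hessian of $\cL$ in the directions $\delta R_{aibj}=\sigma_{ab}\gamma_{ij}$, with $\sigma_{ab}$ traceless. By rotation invariance, $\cL$ depends on $\sigma_{ab}$ only through its norm. The $u$-integrand is therefore a theory-independent constant times $\kappa^2\,\partial\cL/\partial\sigma^2$. For $\cL=\tr Z^2$ we have $\partial\cL/\partial\sigma^2=2n^2$ and $-\frac12K_aK^a=-\frac12n^2\kappa^2$, so the constant is $-\frac14$. Thus
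\be\label{master}
\rho(x)=\alpha-\frac14\int_x^fdy\;\frac{\partial\cL}{\partial\sigma^2}\big(A(y),B(y),-y,0\big),
\qquad\alpha=\frac12\frac{\partial\cL}{\partial A}\bigg|_{\rm AdS}.
\ee
The splitting enters only through $A(y)$ and $B(y)$. The entropy is
\be\label{s}
S(\Sigma_q)=\frac{s(x)}{4G}\,V_n,\qquad s(x)=x^{-n/2}\rho(x),
\ee
where $V_n$ is the regulated volume of the unit hyperbolic space. So $s(x)$ is the coefficient of the universal logarithm in even $d$. With the cut-off $z\geq\epsilon$, the coefficient of the leading divergence is proportional to $\rho\sqrt{1+q^2}$.

The Euler--Lagrange expression of (\ref{S}) is a normal vector field, and on $\Sigma_q$ it is invariant under $SO(1,n)$. On the hemisphere it is also invariant under rotations in $\tau$, so it vanishes. For $q\ne0$ it has no $\tau$-component, by reflection symmetry, and its $\xi$-component is constant. Divide $H_n$ by a cocompact lattice and shift $\xi$ uniformly. This shows that the constant is a non-zero multiple of $ds/d\xi$, and $dx/d\xi\neq0$.

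Now take any extremal surface in the slice $t=0$ that is smooth and transverse at $z=0$. Dilations about one of its boundary points are isometries, so they preserve extremality. The dilated surfaces converge smoothly on compact sets to a half-plane, which is therefore extremal. A half-plane of slope $q$ is congruent to $\Sigma_q$. We have obtained:

\result{1} \emph{In any theory and for any splitting, $\Sigma_q$ with $q\neq0$ is extremal if and only if $s'(x)=0$. For an arbitrary entangling region, an extremal surface in the time slice that is smooth and transverse at the boundary has, at each boundary point, either $q=0$ or one of these same slopes.}

\medskip
This explains why the sphere and the cylinder gave the same $q$ in \cite{GM}.

\section{Curvature square terms and extended NMG}

Expand a general Lagrangian about the vacuum, whose scalar curvature is $R_0$:
\be\label{jet}
\cL=\alpha\,[R+n(n+1)f]+\beta_1\tr Z^2+\beta_2W^2+\beta_3(R-R_0)^2+\cdots .
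\ee
The constant is fixed by the vacuum equation, and the dots are of third order in the deviation from AdS.

For a transverse traceless perturbation $\psi_{\mu\nu}$, the Einstein term gives $\frac14\psi(\Box+2f)\psi$ and $\tr Z^2$ gives $\frac14\psi(\Box+2f)^2\psi$. The term $W^2$ gives $4(n-1)f$ times the first expression plus $4(n-1)/n$ times the second. Hence (see \cite{BCMV})
\be
(\Box+2f)\Big[c+\Big(\beta_1+\tfrac{4(n-1)}n\beta_2\Big)(\Box+2f)\Big]\psi_{\mu\nu}=0,
\qquad c=\alpha+4(n-1)f\beta_2 .
\ee
The central charges $a^*$ and $C_T$ are proportional to $\alpha f^{-n/2}$ and $cf^{-n/2}$ \cite{MS,BCMV}. In $d=4$, $\alpha/c$ is the ratio of the two anomaly coefficients. The second factor describes a massive graviton. It is dual to a spin-two operator of dimension $\Delta$, and for $c\neq0$
\be
M^2=f\Delta(\Delta-d)=-\frac c{\beta_1+4(n-1)\beta_2/n},\qquad
\tilde c\equiv\alpha-nf\beta_1=c\Big(1+\frac{nf}{M^2}\Big).
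\ee
When the massive graviton is absent, $\tilde c=c$.

By (\ref{RZW}), $R$ and $W$ do not depend on $\sigma$. Equation (\ref{master}) then gives $\rho(f)=\alpha$ and $\rho'(f)=n^2\beta_1/2$. So in every theory
\be\label{onejet}
s(f)=\alpha f^{-n/2},\qquad s'(f)=-\tfrac n2f^{-1-n/2}\,\tilde c ,
\ee
and the first two Taylor coefficients of $s$ are CFT data.

There are two cases in which $\rho$ is linear, so that these coefficients determine it. One is quadratic gravity in any dimension. The other is any three-dimensional theory with the Einstein splitting, where $A=B=-f$ along the path. In both cases
\be
\ell(x)\equiv-\tfrac2nx^{1+n/2}s'(x)=\rho-\tfrac2nx\rho'
\ee
is linear, with $\ell(f)=\tilde c$ and $2\ell(0)=n\tilde c-(n-2)\alpha$. Its zero is at $q^2=-\ell(f)/\ell(0)$, that is,
\be\label{qquad}
q^2=\frac{2\tilde c}{(n-2)\alpha-n\tilde c}.
\ee

$\bullet$ For $n=3$ this is the quadratic-gravity result of \cite{GM}. For extended NMG, with the couplings of \cite{GM}, we have $\alpha=1+2\lambda f+\mu f^2$ and $\beta_1=4(\lambda+\mu f)$. Then (\ref{qquad}) gives their value $q^2=(1-2\lambda f-3\mu f^2)/(\mu f^2-1)$.

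$\bullet$ Suppose that $c>0$, and that the massive graviton is absent or obeys the unitarity bound $\Delta\geq d$. Then $\tilde c\geq c>0$, and $q^2>0$ requires $(n-2)\alpha>nc$. This is impossible for $n=1$, where $\alpha=c$, and for $n=2$. For $n=3$ it requires $\alpha/c>3$, whereas the conformal collider bound is $\alpha/c\leq31/18$ \cite{HM}.

\result{2} \emph{In quadratic gravity with $d\leq4$, and in every three-dimensional theory with the Einstein splitting, tilted surfaces are excluded by $C_T>0$, the bound $\Delta\geq d$ and, for $d=4$, the collider bound.}

\medskip
In particular, the overlap region found in \cite{GM} for extended NMG is the window $-f<M^2<-f/2$, which violates the spin-two unitarity bound.

\section{Quasi-topological gravity}

For every $D\geq5$ and every order $k$ there is a density $\mathcal Z_k$ whose value on warped tensors is
\be\label{Zk}
\mathcal Z_k=(D-2k)(D-2k-1)C^k+4k(D-2k)C^{k-1}B+2kC^{k-1}A+4k(k-1)C^{k-2}(B^2-\sigma^2).
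\ee
This is equations (20)--(23) of \cite{BCHM}, written in terms of sectional curvatures. It is an algebraic identity, so it holds equally for hyperbolic sections and in Euclidean signature. These densities have second-order equations on warped metrics \cite{BCHM,BHM}. They include the Lovelock densities and the cubic density used in \cite{GM}.

Take a finite sum $\cL=n(n+1)+\sum_{k\geq1}g_k\mathcal Z_k$ with $g_1=1$, and define
\be
h(x)=1+\sum_k\frac{D-2k}n\,g_k(-x)^k,\qquad P(x)=\sum_kk\,g_k(-x)^{k-1}.
\ee
The vacuum satisfies $h(f)=0$. It has no massive graviton, and $c=-h'(f)$. We assume $h'(f)\neq0$.

From (\ref{Zk}), $\alpha=P(f)$ and $\partial\cL/\partial\sigma^2=4P'(y)$ at $C=-y$. The second expression does not contain $A$ or $B$, so the splitting drops out of (\ref{master}) and $\rho(x)=P(x)$. Comparing coefficients gives $xP'-\frac n2P=\frac n2h'$. Therefore
\be\label{sh}
s(x)=x^{-n/2}P(x),\qquad s'(x)=\frac n2\,x^{-1-n/2}\,h'(x).
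\ee
The tilted surfaces are thus in correspondence, up to the sign of $q$, with the zeros of $h'$ in $(0,f)$.

To interpret them, consider the hyperbolic black holes \cite{HMSY,CE,BCHM}
\be
ds^2=U\,d\tau^2+\frac{dr^2}U+r^2dH_n^2,\qquad U=r^2y(r)-1,\qquad h(y)=\frac m{r^{n+1}},
\ee
with $y\to f$ at infinity. Label a black hole by the horizon value $x=y(r_h)=r_h^{-2}$. Its Wald entropy per unit volume is $s(x)/4G$, with the same function $s$ as in (\ref{sh}). Its energy per unit volume and its temperature $T=U'(r_h)/4\pi$ are
\be
E(x)=\frac{n\,x^{-(n+1)/2}h(x)}{16\pi G},\qquad
T(x)=\frac{\sqrt x}{4\pi}\Big[2-(n+1)\frac{h(x)}{x\,h'(x)}\Big].
\ee
The R\'enyi entropy of a ball, with index $N$, is \cite{HMSY}
\be\label{renyi}
\frac{S_N}{V_n}=\frac{F(T_0)-F(T)}{T-T_0},\qquad T=\frac{T_0}N,\qquad T_0=T(f),\qquad F=E-\frac{Ts}{4G}.
\ee
For $N<1$ we use, as usual, the black holes that are larger than the AdS--Rindler horizon, so $x<f$. There are two cases.

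$\bullet$ Suppose $h'$ has no zero in $(0,f)$. Then $h'<0$ on $[0,f]$, since $h'(0)=-1$. Black holes exist for all $0<x<f$, and $T\to\infty$ only as $x\to0$. In that limit $T\simeq(n+1)/(4\pi\sqrt x)$ and $s\simeq x^{-n/2}$. Equation (\ref{renyi}) gives $S_N\propto N^{-n}$.

$\bullet$ Otherwise, let $x_*$ be the largest zero of $h'$ in $(0,f)$. It corresponds to the least tilted surface. The function $y(r)$ cannot cross $x_*$, and smooth exteriors exist for $x_*<x<f$. On this interval $h/h'<0$, and $h(x_*)\neq0$ because $h$ is strictly monotonic there. Hence $T(x)\to+\infty$ as $x\to x_*$, while $T$ is bounded on every interval $[x_*+\delta,f]$. Whichever of these black holes dominates, its parameter must tend to $x_*$ as $N\to0$. Since $E$ stays bounded, (\ref{renyi}) tends to $s(x_*)/4G$.

\result{3} \emph{In quasi-topological gravity of any order, in any $D\geq5$ and for every splitting, $\Sigma_q$ with $q\ne0$ is extremal if and only if $h'\big(f/(1+q^2)\big)=0$. Such a surface exists if and only if $S_N/V_n$ stays bounded as $N\to0$. In that case the least tilted one satisfies}
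\be
\frac{S(\Sigma_q)}{V_n}=\lim_{N\to0}\frac{S_N}{V_n}.
\ee

The entropy density of a CFT on $H_n$ grows like $T^n$ at high temperature, so $S_N/V_n$ must diverge as $N\to0$. This is the required CFT constraint. For $c>0$ the black holes with $x>f$ cannot restore the growth, because (\ref{sh}) gives $s(x)<s(f)$ for them. The constraint selects the Einstein branch, whose role in the existence of Lovelock black holes was described in \cite{CE}. By Result 1, it then excludes a tilt for every smooth region.

\subsection{Gauss--Bonnet and cubic gravity}

For $D=5$ and $h=1-x+\lambda x^2+\mu x^3$, equation (\ref{sh}) gives
\be
s=x^{-3/2}(1-6\lambda x+9\mu x^2),\qquad 1+q^2=\big(\lambda\pm\sqrt{\lambda^2+3\mu}\big)f,
\ee
in agreement with section 5 of \cite{GM}.\footnote{At $\mu=0$ both calculations give $s(x_*)=-4\sqrt2\,\lambda^{3/2}$. Section 4.1 of \cite{GM} quotes this value with the opposite sign.}

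Here the collider bounds give a second constraint. If $c>0$ and a tilted surface exists, then $-h'$ is positive at $0$ and at $f$ and vanishes in between. So $-h'=(1-x/x_1)(1-x/x_2)$ with $x_1,x_2\in(0,f)$. The energy-flux parameter $t_4$ of \cite{MPS} is then
\be
t_4=\frac{3780\,\mu f^2}{1-2\lambda f-3\mu f^2}=-\frac{1260\,f^2}{(f-x_1)(f-x_2)}<-1260 .
\ee
Positivity of the flux requires $1-\frac13t_2-\frac2{15}t_4\geq0$ and $1+\frac13t_2+\frac8{15}t_4\geq0$ \cite{HM,MPS}. These add up to $t_4\geq-5$, so the whole overlap region of \cite{GM} is excluded.

For non-spherical regions we use Theorem 1.2 of Guan, Spruck and Szapiel \cite{GSS}:

\begin{quote}
Let $\Phi(\kappa_1,\dots,\kappa_n)$ be smooth, symmetric, concave, homogeneous of degree one and strictly increasing in each variable on the positive cone. Let it vanish on the boundary of the cone, with $\Phi(1,\dots,1)=1$. Assume $\lim_{t\to\infty}\Phi(\kappa_1,\dots,\kappa_n+t)\geq1+\varepsilon_0$ for some $\varepsilon_0>0$, uniformly near $(1,\dots,1)$. If $1/\sqrt8<\kappa_0<1$, then over every bounded smooth domain $\Omega\subset\mathbb R^n$ there is a complete smooth graph in the unit hyperbolic space whose principal curvatures satisfy $\Phi=\kappa_0$. It ends on $\partial\Omega$ at the angle $\arccos\kappa_0$.
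\end{quote}

The restriction $\kappa_0>1/\sqrt8$ was removed in \cite{GSX}.

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the three principal curvatures. For $\mu=0$ the density is $\rho=1+\lambda\mathcal R$ \cite{JM}. Its extremality equation is $(\gamma^{ij}-2\lambda\mathcal G^{ij})K_{ij}=0$, where $\mathcal G^{ij}$ is the intrinsic Einstein tensor. In a principal frame $\mathcal G_{11}=f-\kappa_2\kappa_3$, so the equation becomes
\be
(1-2\lambda f)\,e_1+6\lambda\,e_3=0,\qquad\text{or}\qquad\frac{3e_3}{e_1}=f-\frac1{2\lambda}.
\ee
The function $\Phi=(3e_3/e_1)^{1/2}$ satisfies the hypotheses \cite{GSS}. So whenever Gauss--Bonnet gravity has a tilted surface for the ball, it has one for every bounded smooth region.

\section{Theories with the CFT data of Einstein gravity}

Set $f=1$ and $\hat R=1+R/[(n+1)(n+2)]$. Then $Z$, $W$ and $\hat R$ all vanish in AdS. Call a theory \emph{Einstein-equivalent} if
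\be
\cL=R+n(n+1)+Q,
\ee
where each term of $Q$ is at least quadratic in $Z$ and at least cubic in $(Z,W,\hat R)$. As usual for terms quadratic in the field equations, this has two consequences.

1. Both $Q$ and its first variation vanish when $Z=0$. Every metric with $R_{\mu\nu}=-(n+1)g_{\mu\nu}$ is therefore a solution, with the same action and Wald entropy as in Einstein gravity.

2. Each term that $Q$ adds to the field equations contains $Z$ or its derivatives, times another factor that vanishes in AdS. Suppose a power series solution about AdS satisfies Einstein's equations below order $j$. Then $Z$ is of order $j$, so the added terms are of order $j+1$, and Einstein's equations hold at order $j$ too. By induction, the perturbative solutions are exactly the Einstein ones.

So the spectrum and all tree-level stress tensor correlators are those of Einstein gravity. So are the thermal free energies and R\'enyi entropies computed from the Einstein saddles. This is what we mean by the same CFT data. By (\ref{onejet}), all these theories have $\rho(1)=1$ and $\rho'(1)=0$.

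\subsection{Spherical regions}

Let $\cW$ act on symmetric tensors by $(\cW X)_{\mu\nu}=W_{\mu\alpha\nu\beta}X^{\alpha\beta}$. For $m\geq1$ and $j\geq0$ define
\be\label{J}
J_{m,j}=\tr\big(Z^m\,\cW^jZ\big),\qquad b_{m,j}=m\big[(m-1)\eta^j+2(-1)^j\big],\qquad\eta=1+\tfrac2n .
\ee
In the appendix we introduce two linear combinations $\theta$ and $\omega$ of $A,B,C$, and show that on warped tensors
\be\label{key}
\frac{\partial J_{m,j}}{\partial\sigma^2}\bigg|_{\sigma=0}=n^2\,b_{m,j}\,\theta^{m-1}\omega^j,
\qquad
C+1=\hat R-\frac{4\theta}{n^2}+\frac{2\omega}{n(n-1)} .
\ee
For $n\geq3$ no $b_{m,j}$ vanishes. Indeed, a zero needs $j$ odd and $(m-1)\eta^j=2$. Since $\eta>1$, this forces $m=2$. Since $\eta$ is rational, $\eta^j=2$ then forces $j=1$ and $n=2$.

We can therefore define, for $k\geq1$,
\be\label{Qk}
Q_k=\frac1{n^2}\sum_{i+j+l=k}\frac{k!}{i!\,j!\,l!}\Big(-\frac4{n^2}\Big)^i\Big(\frac2{n(n-1)}\Big)^j\,\frac{\hat R^{\,l}\,J_{i+1,j}}{b_{i+1,j}} .
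\ee
It is at least quadratic in $Z$ and homogeneous of degree $k+2$ in $(Z,W,\hat R)$. Since $\hat R$ does not depend on $\sigma$, (\ref{key}) and the multinomial theorem give
\be
\frac{\partial Q_k}{\partial\sigma^2}\bigg|_{\sigma=0}=(C+1)^k .
\ee
The right-hand side contains neither $A$ nor $B$. For every splitting, (\ref{master}) then gives
\be\label{real}
Q=\sum_{k\geq1}4(k+1)\,\nu_kQ_k\quad\Longrightarrow\quad\rho(x)=1-\sum_{k\geq1}\nu_k(1-x)^{k+1}.
\ee
This is the most general polynomial with $\rho(1)=1$ and $\rho'(1)=0$.

Now choose distinct points $x_a\in(0,1)$ and arbitrary real numbers $s_a$. By Hermite interpolation there is such a polynomial with $\rho(x_a)=s_ax_a^{n/2}$ and $\rho'(x_a)=\frac n2s_ax_a^{n/2-1}$. These conditions say that $s(x_a)=s_a$ and $s'(x_a)=0$. By Result 1 we obtain:

\result{4} \emph{Let $D\geq5$. Given finitely many distinct slopes $q_a>0$ and any real numbers $s_a$, there is an Einstein-equivalent polynomial theory in which, for every splitting, each $\Sigma_{q_a}$ is extremal and has entropy $s_aV_n/4G$. Hence any condition on the CFT data that admits Einstein gravity also admits theories with tilted extremal surfaces.}

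\medskip
Cubic order already suffices for the last statement, and also covers $D=4$. For $n\geq2$ take
\be
Q=8\nu Q_1=\frac{8\nu}{n^2}\left[\frac12\hat R\tr Z^2-\frac2{3n^2}\tr Z^3-\frac{W_{\mu\alpha\nu\beta}Z^{\mu\nu}Z^{\alpha\beta}}{n(n-1)}\right].
\ee
Then $s=(1-\nu\kappa^4)(1-\kappa^2)^{-n/2}$, and the extremality condition is
\be
\nu=\frac n{\kappa^2\,[4+(n-4)\kappa^2]} .
\ee
The right-hand side decreases from $\infty$ to $1$ as $\kappa^2$ runs over $(0,1)$. So each $\nu>1$ gives exactly one value of $|q|$, and every tilt occurs. The leading divergence, relative to that of the hemisphere, is
\be
\rho\sqrt{1+q^2}=\frac{4\sqrt{1-\kappa^2}}{4+(n-4)\kappa^2}.
\ee
This lies in $(0,1)$, because $4\sqrt{1-\kappa^2}<4-2\kappa^2\leq4+(n-4)\kappa^2$. The comparison of leading terms used in \cite{GM} therefore selects the tilted surface for every $\nu>1$.

\subsection{Arbitrary regions}

We now take $D=5$ and the Einstein splitting. This is the natural splitting here, since the Einstein replica geometries are exact solutions.

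Consider any hypersurface in the slice $t=0$, with principal curvatures $\kappa_i$, and put
\be
p_1=e_2,\qquad p_2=e_1e_3,\qquad p_3=e_3^2 .
\ee
Along the path we have $Z(u)=0$ and $\hat R(u)=0$. By (\ref{gauss}) and tracelessness, $W(u)$ is diagonal in a principal frame. Its sectional curvatures are $(1-u)$ times
\be\label{WK}
\kappa_i\kappa_j\ \text{ on }(ij),\qquad-\tfrac12\kappa_i(e_1-\kappa_i)\ \text{ on }(\pm\,i),\qquad p_1\ \text{ on }(+-).
\ee

Let $I_2$ and $I_3$ be the traces of the square and the cube of $W$, regarded as an operator on two-forms. Define the following commuting operators on symmetric tensors:
\be\label{Pj}
\cP_1=-\cW,\qquad\cP_2=\cW^2-\tfrac13I_2,\qquad
\cP_3=\tfrac4{15}\Big(I_3-\tfrac32\cP_1^3+\tfrac94\cP_1\cP_2\Big).
\ee
The appendix shows that $\cP_j$ acts on traceless tensors of the normal plane as multiplication by $(1-u)^jp_j$.

Fix $\kappa_0\in(1/\sqrt8,1)$, put $p_0=3\kappa_0^4$, and take
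\be\label{Qstar}
Q=16\,\tr\Big[Z\Big(\frac{\cP_3}{p_0^2}-\frac{\cP_3\cP_2^2}{p_0^4}\Big)Z\Big].
\ee
This theory is Einstein-equivalent and of ninth order in curvature.

Because $Z(u)=0$, $Q$ does not contribute to the Wald term. For the same reason, the two derivatives in the second term of (\ref{S}) must act on the two explicit factors of $Z$. The variation $\delta R_{aibj}=\sigma_{ab}K_{ij}$ changes $Z$ by the traceless normal tensor $e_1\sigma_{ab}$. The result is thus the value $-\frac12e_1^2$ for $\tr Z^2$, multiplied by the $u$-integral of the eigenvalue of the operator in (\ref{Qstar}). Using $e_1^2p_3=p_2^2$,
\be\label{square}
\rho=1-8e_1^2\Big(\frac{p_3}{4p_0^2}-\frac{p_3p_2^2}{8p_0^4}\Big)=\Big(1-\frac{(e_1e_3)^2}{p_0^2}\Big)^2 .
\ee
The functional is non-negative on the whole time slice. Minimal surfaces have $\rho=1$, and they remain extremal because $\rho-1$ is quadratic in $e_1$.

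Now consider
\be
\Phi=(e_1e_3/3)^{1/4}=(e_1/3)^{1/4}\big(e_3^{1/3}\big)^{3/4}.
\ee
It is a weighted geometric mean of two positive concave functions, so it is concave. It is also symmetric, increasing, homogeneous of degree one and equal to $1$ at $(1,1,1)$. It vanishes on the boundary of the positive cone and tends to infinity with $\kappa_3$.

The theorem of \cite{GSS} quoted in section 4.1 therefore gives, over every bounded smooth domain, a tilted graph with $e_1e_3=p_0$. Being a graph, it is homologous to the domain. On it (\ref{square}) has a double zero, so it is stationary under deformations within the slice. By the symmetry $t\to-t$, it is also stationary under deformations out of the slice.

\result{5} \emph{In the Einstein-equivalent theory (\ref{Qstar}), with the Einstein splitting, the Ryu--Takayanagi surface is extremal and has its usual entropy. Nevertheless, for every bounded smooth region the global minimum of the functional on the time slice is zero, and it is attained on a tilted extremal surface.}

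\section{Conclusion and Summary}

The tilted surfaces of \cite{GM} are the critical points of one function $s(x)$, given by (\ref{master}) and (\ref{s}) in any polynomial theory. Its value and first derivative at the vacuum are CFT data. Whether the CFT can exclude the tilted surfaces depends on what fixes the rest of the function.

$\bullet$ {\bf Curvature square terms and three dimensions.} The two Taylor coefficients fix $s$ completely. For $d\leq4$, unitarity and collider bounds remove the tilted surfaces.

$\bullet$ {\bf Quasi-topological gravity.} At every order, $s$ is the entropy of the hyperbolic black holes. The least tilted surface computes the R\'enyi entropy at index zero, and the high-temperature growth of the CFT entropy removes all tilted surfaces.

$\bullet$ {\bf General Lagrangians.} For $D\geq5$, the higher Taylor coefficients of $s$ can be changed at will without changing the CFT data. The constraint asked for in \cite{GM} therefore does not exist for general theories. A selection rule valid for all of them has to refer to the bulk surface, as the proposals of \cite{EFS,HV,MMSV} do.

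We have taken (\ref{S}) as the definition of the functional at finite coupling, and have not rederived it from the replica trick. Results 1, 3 and 4 hold for every splitting. Result 5 and the three-dimensional part of Result 2 use the Einstein splitting. We have not classified the non-umbilic extremal surfaces of the ball, which exist for example in NMG \cite{EFS,FJV}. It would be interesting to know whether the relation to the R\'enyi entropy at index zero extends to non-spherical regions.

\appendix
\section{The curvature invariants}

For a warped tensor (\ref{warp}), the Ricci eigenvalues are $A+nB\pm n\sigma$ in the normal directions and $2B+(n-1)C$ in the tangent directions. Define the diagonal tensors
\[
X_0=\mathrm{diag}\big(1,1,-\tfrac2n,\dots,-\tfrac2n\big),\qquad X_1=\mathrm{diag}(1,-1,0,\dots,0).
\]
Then
\be\label{RZW}
\begin{gathered}
R=2A+4nB+n(n-1)C,\qquad Z=\theta X_0+n\sigma X_1,\\
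\theta=\frac n{n+2}\big[A+(n-2)B-(n-1)C\big],\qquad\omega=\frac{n-1}{n+1}\,(A-2B+C).
\end{gathered}
\ee
For $n\geq2$, the Weyl tensor has sectional curvatures $\omega$, $-\omega/n$ and $2\omega/[n(n-1)]$ on the planes $(+-)$, $(\pm\,i)$ and $(ij)$. Substituting (\ref{RZW}) gives the second identity in (\ref{key}).

For diagonal $X$ we have $(\cW X)_{\mu\mu}=\sum_\nu W_{\mu\nu\mu\nu}X_{\nu\nu}$. Hence $\cW X_0=\eta\omega X_0$ and $\cW X_1=-\omega X_1$, and
\be
J_{m,j}=\omega^j\big[\eta^j\,\theta\,\tr(Z^mX_0)+(-1)^j\,n\sigma\,\tr(Z^mX_1)\big].
\ee
The two traces are
\be
\begin{aligned}
\tr(Z^mX_0)&=(\theta+n\sigma)^m+(\theta-n\sigma)^m-2(-2\theta/n)^m,\\
\tr(Z^mX_1)&=(\theta+n\sigma)^m-(\theta-n\sigma)^m .
\end{aligned}
\ee
The coefficient of $\sigma^2$ in the first is $n^2m(m-1)\theta^{m-2}$. The coefficient of $\sigma$ in the second is $2nm\theta^{m-1}$. This proves the first identity in (\ref{key}).

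Finally, consider the Weyl tensor (\ref{WK}). Put $a_1=\kappa_2\kappa_3$ and cyclically, so that $p_1,p_2,p_3$ are the elementary symmetric polynomials of the $a_i$. The ten eigenvalues of $W$ on two-forms are $p_1$, the three $a_i$, and the three numbers $-(p_1-a_i)/2$, each taken twice. Using $\sum a_i^2=p_1^2-2p_2$ and $\sum a_i^3=p_1^3-3p_1p_2+3p_3$, we find
\be
I_2=3p_1^2-3p_2,\qquad I_3=\tfrac32p_1^3-\tfrac94p_1p_2+\tfrac{15}4p_3 .
\ee
The sectional curvatures on $(+\,i)$ and $(-\,i)$ are equal, so $\cW X_1=-p_1X_1$. By rotation invariance in the normal plane, the same holds for every traceless normal tensor. Substituting in (\ref{Pj}) shows that $\cP_j$ has eigenvalue $p_j$ on these tensors. Since $\cP_j$ is homogeneous of degree $j$ in $W$, its eigenvalue along the path is $(1-u)^jp_j$.

\end{document}
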